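\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the exact error asymptotics\\
for Euler simulation of long-range spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler scheme of McVinish and Hodgkinson simulates a spin system on $n$ sites
by freezing its flip rates over steps of length $\delta$. Their main theorem
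identifies the leading term in the error of weighted averages of the spins,
uniformly over a class of analytic weights. We give a short proof that needs no
chaining, entropy estimate or exponential inequality. It treats one deterministic
weight vector at a time and recovers uniformity from the mean value property of
holomorphic functions. The argument also improves the remainder from
$(n\delta)^{-1/3}\log(1+n\delta)+\delta$ in truncated mean to
$(n\delta)^{-1/2}+\delta$ in mean.
\end{abstract}

\section{Introduction}

In a finite spin system, each of $n$ sites switches between two states at a rate
determined by the current configuration \cite{Liggett}. When every site interacts
with many others, following the flips one at a time is expensive. For reaction
networks, Gillespie's tau-leaping \cite{Gillespie} reduces this cost by freezing
the rates over short steps. Anderson, Ganguly and Kurtz \cite{AGK} showed that its
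rescaled error converges to the solution of a linear differential equation, and
Anderson, Higham and Sun \cite{AHS} proved that the variance of the error is at most
of the order of the step size over the system size. In both works the dimension of
the state space is fixed.

McVinish and Hodgkinson \cite{MH} designed a scheme of this kind for spin systems,
where the dimension is $n$, and proved a non-asymptotic expansion of its error
\cite[Theorem 3.1]{MH}. Their proof, the only one we know of, carries a supremum
over analytic weights through each estimate. It uses a Fuk--Nagaev inequality,
chaining, Vitushkin's entropy bound, Rademacher complexities and two auxiliary
particle systems.

In this paper we prove the expansion using only first and second moments. Two
observations make this possible. First, the equation for the error is linearised
about a deterministic path, so Gronwall's inequality only involves deterministic
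weights. The supremum over weights can therefore stay outside the expectation until
the last step. Second, a difference of two configurations has entries in
$\{-1,0,1\}$, so its squared Euclidean norm is the number of disagreements, which is
of order $n\delta$. The Cauchy--Schwarz inequality then gives the fluctuation
scale $(n\delta)^{1/2}$ directly.

Several ingredients are borrowed. The error equation and the cancellation over each
time step come from \cite{AGK,MH}. Comparison with independent sites is the method
of Barbour, McVinish and Pollett \cite{BMP}; see \cite{KH,KR} for related bounds on
networks. Its use for nonlinear functions, through Lindeberg's replacement argument
and a comparison of gradients, follows Hodgkinson, McVinish and Pollett \cite{HMP}.
Bounding a supremum by integrating a reproducing formula is a classical device.
No result of the papers just cited is assumed.

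\subsection{The basic model}

Site $i$ flips from $0$ to $1$ at rate $q_i^+(\eta)$ and from $1$ to $0$ at rate
$q_i^-(\eta)$, where $q_i^\pm:[0,1]^n\to[0,\infty)$ are of class $\mathcal C^3$. Put
\begin{gather*}
b_i(x,y)=(1-x_i)q_i^+(y)-x_iq_i^-(y),\qquad q(x)=b(x,x),\qquad Q_i=q_i^++q_i^-,\\
B_{ij}(x)=(1-x_i)\partial_jq_i^+(x)-x_i\partial_jq_i^-(x).
\end{gather*}
The Jacobian of the drift $q$ is $Dq=B-\operatorname{diag}(Q)$. The initial spins
are independent, which includes the case of a fixed initial state. The deterministic
approximation $\rho(t)\in[0,1]^n$ solves $\rho'=q(\rho)$ with $\rho(0)=\E\eta(0)$.

\subsection{Approximate simulation}

Let $\Pi_i^\pm$ be independent unit-intensity Poisson processes on $(0,\infty)^2$,
independent of $\eta(0)$, and let $(\cF_t)$ be the filtration generated by these and
$\eta(0)$. Given an adapted c\`adl\`ag process $y$ in $[0,1]^n$, define the system
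$\zeta$ \emph{driven by} $y$ as follows. It starts from $\eta(0)$. At a point
$(t,u)$ of $\Pi_i^+$ with $u\le q_i^+(y(t-))$, the spin $\zeta_i$ is set to $1$. At
a point $(t,u)$ of $\Pi_i^-$ with $u\le q_i^-(y(t-))$, it is set to $0$. Then
$\zeta(t)-\int_0^tb(\zeta,y)\dd s$ is a martingale.

Fix $\delta>0$ and write $\chi(t)=\delta\lfloor t/\delta\rfloor$ and
$\tau(t)=t-\chi(t)$. The spin system $\eta$ is driven by itself, and its Euler
approximation $\eta^\delta$ is driven by $\bar\eta=\eta^\delta\circ\chi$. This
realises the basic coupling, under which the theorem in \cite{MH} is proved.

\subsection{Paper outline}

Section \ref{sec:strong} bounds the number of disagreements between $\eta$ and
$\eta^\delta$. Section \ref{sec:exact} states the error expansion and relates it to
the theorem in \cite{MH}. Appendix \ref{app:indep} compares $\eta$ with independent
sites, and Appendix \ref{app:proofs} contains the remaining proofs.

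\section{Strong error analysis}\label{sec:strong}

Absolute values and inequalities for vectors are read coordinatewise, and $\one$ is
the vector of ones. Define
\begin{gather*}
\kappa=\max_{i,\pm}\|q_i^\pm\|_\infty,\qquad
A_{ij}=\max_\pm\|\partial_jq_i^\pm\|_\infty,\qquad
h_i=\max_{j,k,\pm}\|\partial_j\partial_kq_i^\pm\|_\infty,\\
\Gamma=\sum_ih_i,\qquad
\theta=\max_j\sum_{i,k}\max_\pm\|\partial_j\partial_k^2q_i^\pm\|_\infty .
\end{gather*}
Let $F=\|A\|_F$ be the Frobenius norm of $A$, and let $L$ be the largest of its row
and column sums. The operator norm of $A$ is at most $L$ on $\ell^\infty$ and, by
Schur's test, on $\ell^2$.

Fix $T>0$ and put $\Lambda=e^{LT}$. We write $x\lesssim y$ when $x\le\cP y$ for a
universal polynomial $\cP$, with non-negative coefficients, in
\[
T,\quad \kappa,\quad L,\quad F,\quad n\Gamma,\quad n^{1/2}\theta .
\]
These quantities are bounded in the mean-field case, where the derivatives of order
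$k\le3$ of the rates are $\mathcal O(n^{-k})$.

Let $J_i(t)$ count the times in $[0,t]$ at which $\eta_i$ and $\eta_i^\delta$ pass
from agreement to disagreement, and set
\[
\Delta=\eta-\eta^\delta,\qquad S=\eta^\delta-\bar\eta,\qquad N=J+|S|.
\]
Since $|\Delta|\le J$, both $|\Delta|$ and $|\Delta+S|$ are at most $N$. The first
bound below is a form of \cite[Theorem 2.1]{MH}; the second will control a Taylor
remainder.

\begin{theorem}\label{thm:strong}
For $t\le T$ and any $n\times n$ matrix $H$ with non-negative entries,
\[
\E\|N(t)\|_1\lesssim\Lambda n\delta,\qquad
\E[N(t)\cdot HN(t)]\lesssim
\Lambda^2\bigl(\delta^2\,\one\cdot H\one+\delta n^{1/2}\|H\|_F\bigr).
\]
\end{theorem}

\section{Exact error asymptotics}\label{sec:exact}

The predicted error is $\delta\cE$, where
\begin{equation}\label{eq:E}
\cE'=Dq(\rho)\,\cE+\tfrac12B(\rho)\,q(\rho),\qquad\cE(0)=0.
\end{equation}
This is the equation of \cite{MH}, where the matrices are written transposed and $B$
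is called $D^*q$. Our task is to bound
\[
X(t)=\eta(t)-\eta^\delta(t)-\delta\cE(t).
\]

\subsection{Assumptions}

Let $\Omega\subset\mathbb C^d$ be compact and contained in the interior of
$\Omega'\subset\mathbb C^d$, and fix $z_1,\dots,z_n\in\Omega$. For a function
$\phi:\Omega\to\mathbb R$ with a holomorphic extension $\phi^*$ to $\Omega'$, put
$\|\phi\|_\Phi=\sup_{\Omega'}|\phi^*|$. Let $\Phi$ consist of the functions with
$\|\phi\|_\Phi\le1$. We identify $\phi\in\Phi$ with the vector $(\phi(z_i))_{i=1}^n$.
The following hypothesis of \cite{MH} is needed only to express our bound in the
constants used there.

\begin{assumption}\label{ass}
The functions $q_i$ have the form $q_i(x)=q(x;z_i)$, and the norms
\[
\|q\|_\Phi=\sup_x\|q(x;\cdot)\|_\Phi,\qquad
\|Dq\|_\Phi=\sum_j\sup_x\|\partial_{x_j}q(x;\cdot)\|_\Phi
\]
are finite.
\end{assumption}

As printed, this assumption concerns the drift $q$. In the examples of \cite{MH},
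however, the norms are evaluated on the rates $q^+$ and $q^-$. We treat both
readings. In the second, $\|q\|_\Phi$ and $\|Dq\|_\Phi$ denote the larger of the
values for $q^+$ and $q^-$; taking their sum would only weaken the conclusion.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For all $n\ge1$, $\delta>0$ and $T>0$,
\begin{equation}\label{eq:fixed}
\sup_{\phi\in[-1,1]^n}\E\sup_{t\le T}\frac{|\phi\cdot X(t)|}{n\delta}
\lesssim e^{T(2\kappa+3L)}\Bigl(\frac1{\sqrt{n\delta}}+\delta\Bigr).
\end{equation}
Moreover, for a constant $C$ depending only on $\Omega$, $\Omega'$ and $d$,
\begin{equation}\label{eq:uniform}
\E\sup_{\phi\in\Phi}\sup_{t\le T}\frac{|\phi\cdot X(t)|}{n\delta}
\lesssim Ce^{T(2\kappa+3L)}\Bigl(\frac1{\sqrt{n\delta}}+\delta\Bigr).
\end{equation}
\end{theorem}

The rates need not be analytic, and the expectation is not truncated. The order
$(n\delta)^{-1/2}+\delta$ is the one suggested, up to logarithms, in
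\cite[\S3.2]{MH}.

To state the theorem of \cite{MH}, adopt its convention that $q_i^\pm$ does not
depend on $x_i$. Then $\|D^*q\|_F=F$, and $\|D^*q\|_1$ is the largest column sum of
$A$. Write $\bar\E Z=\E[Z\wedge1]$ and
\[
\tilde\Gamma_n=\sum_i\max_{j,k}\|\partial_j\partial_kq_i\|_\infty,\qquad
\theta_n=\sum_{i\ne k}\max_j\|\partial_j\partial_k^2q_i\|_\infty .
\]

\begin{corollary}[{\cite[Theorem 3.1]{MH}}]\label{cor}
Let $n\delta\ge1$ and let Assumption \ref{ass} hold. Then
\begin{equation}\label{eq:MH}
\bar\E\sup_{\phi\in\Phi}\sup_{t\le T}\frac{|\phi\cdot X(t)|}{n\delta}
\le\cP\,e^{6T(\|q\|_\Phi+\|Dq\|_\Phi)}
\Bigl(\frac{\log(1+n\delta)}{(n\delta)^{1/3}}+\delta\Bigr),
\end{equation}
where $\cP$ is a polynomial in $T$, $\|q\|_\Phi$, $\|Dq\|_\Phi$, $\|D^*q\|_F$,
$n\tilde\Gamma_n$ and $n^{1/2}\theta_n$ that depends only on $\Omega$, $\Omega'$ and
$d$. The same holds when Assumption \ref{ass} is imposed on the rates instead,
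provided that $\|D^*q\|_1\le2\|Dq\|_\Phi$.
\end{corollary}

The second reading is the more useful one, since under the first
$\|Dq\|_\Phi\ge\sum_i\|Q_i\|_\infty$ is typically of order $n$. Its proviso holds in
both examples of \cite[\S3.1]{MH}, where no entry of $A$ exceeds $\|Dq\|_\Phi/n$. A
condition of this kind is implicit in the proof in \cite{MH}, which absorbs powers of
$e^{T\|D^*q\|_1}$ into the exponential in \eqref{eq:MH}. It cannot be omitted.

\begin{proposition}\label{prop}
Let $\Omega=[0,1]$ and $\Omega'=\{z\in\mathbb C:|z|<2\}$. If Assumption \ref{ass} is
imposed on the rates and $\|D^*q\|_1$ is unrestricted, then no polynomial $\cP$
satisfies \eqref{eq:MH} for all systems.
\end{proposition}

\appendix

\section{Independent site approximation}\label{app:indep}

For a random vector $V$, define
\[
\|V\|_w=\sup\{\|c\cdot V\|_{L^2}:c\in\mathbb R^n,\ \|c\|_2\le1\}.
\]
This norm satisfies $\|V\|_w^2\le\E\|V\|_2^2$ and $\|AV\|_w\le L\|V\|_w$. The next
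lemma compares $\eta$ with any driven system. We apply it to independent sites here
and to $\eta^\delta$ in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:couple}
Let $\zeta$ be driven by $y$, and let $J_i^\zeta(t)$ count the times in $[0,t]$ at
which $\eta_i$ and $\zeta_i$ pass from agreement to disagreement. Suppose that
$\epsilon_i=\max_\pm|q_i^\pm(\zeta)-q_i^\pm(y)|$ satisfies $\E\epsilon_i(t)\le a$ for
all $i$ and $t\le T$. Then, for $t\le T$,
\begin{equation}\label{eq:duhamel}
|\eta(t)-\zeta(t)|\le J^\zeta(t)\le\int_0^te^{(t-s)A}\epsilon(s)\dd s+V(t),
\end{equation}
where $\E V(t)=0$ and $\|V(t)\|_w\le\Lambda\sqrt{aT}$.
\end{lemma}

\begin{proof}
The first inequality holds because $\eta(0)=\zeta(0)$. A new disagreement at $i$
requires a point of $\Pi_i^\pm$ between the levels $q_i^\pm(\eta)$ and $q_i^\pm(y)$,
with the sign determined by the common spin. So the intensity $\lambda$ of $J^\zeta$
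satisfies
\[
\lambda\le A|\eta-\zeta|+\epsilon\le AJ^\zeta+\epsilon .
\]
Let $m=J^\zeta-\int_0^\cdot\lambda\dd s$. Variation of constants gives
\[
J^\zeta(t)=\int_0^te^{(t-s)A}(\lambda-AJ^\zeta)(s)\dd s+V(t),\qquad
V(t)=\int_0^te^{(t-s)A}\dd m(s).
\]
The entries of $e^{(t-s)A}$ are non-negative, so \eqref{eq:duhamel} follows. Taking
expectations in it yields
$\E\lambda_i(s)\le a+aL\int_0^se^{Lu}\dd u=ae^{Ls}$. The martingales $m_i$ have no
common jumps, and hence
\[
\E(c\cdot V(t))^2=\int_0^t\sum_i\bigl(e^{(t-s)A^\top}c\bigr)_i^2\,\E\lambda_i(s)\dd s
\le aT\Lambda^2\|c\|_2^2 .\qedhere
\]
\end{proof}

For $f\in\mathcal C^2([0,1]^n)$, put
\[
\|f\|_*=\Bigl(\sum_k\|\partial_kf\|_\infty^2\Bigr)^{1/2}
+\sum_k\|\partial_k^2f\|_\infty .
\]
From the definitions in Section \ref{sec:strong},
\begin{equation}\label{eq:qstar}
\sum_i\|q_i^\pm\|_*^2\le2F^2+2\sum_i(nh_i)^2\le2F^2+2(n\Gamma)^2\lesssim1 .
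\end{equation}

\begin{lemma}\label{lem:conc}
For $t\le T$ and $f\in\mathcal C^2([0,1]^n)$, we have
$\|f(\eta(t))-f(\rho(t))\|_{L^2}\lesssim\Lambda\|f\|_*$.
\end{lemma}

\begin{proof}
Let $\omega$ be driven by $\rho$. Its coordinates are independent. Also
$\E\omega=\rho$, since both solve the linear equation $x'=b(x,\rho)$ from the same
initial value. At a fixed time, let
$x^k=(\omega_1,\dots,\omega_k,\rho_{k+1},\dots,\rho_n)$. By Taylor's theorem,
\[
f(x^k)-f(x^{k-1})=(\omega_k-\rho_k)\,\partial_kf(x^{k-1})+r_k,\qquad
|r_k|\le\tfrac12\|\partial_k^2f\|_\infty .
\]
The terms $(\omega_k-\rho_k)\partial_kf(x^{k-1})$ are martingale differences, so
summing over $k$ gives
\begin{equation}\label{eq:lind}
\|f(\omega)-f(\rho)\|_{L^2}\le\|f\|_* .
\end{equation}
Apply Lemma \ref{lem:couple} with $\zeta=\omega$ and $a=\kappa$. By \eqref{eq:lind}
and \eqref{eq:qstar}, $\|\epsilon(s)\|_w\lesssim1$, so the right side of
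\eqref{eq:duhamel} has $\|\cdot\|_w$-norm $\lesssim\Lambda$. With
$c_k=\|\partial_kf\|_\infty$, we have $|f(\eta)-f(\omega)|\le c\cdot|\eta-\omega|$.
Therefore $\|f(\eta)-f(\omega)\|_{L^2}\lesssim\Lambda\|c\|_2$, and adding
\eqref{eq:lind} finishes the proof.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Strong error analysis}

Given $\cF_{\chi(t)}$, the coordinates of $\eta^\delta$ evolve on $[\chi(t),t]$ as
independent two-state chains with constant rates. Thus the $S_j(t)$ are conditionally
independent, each is non-zero with conditional probability at most $\kappa\delta$,
and
\[
\E[S_j(t)\mid\cF_{\chi(t)}]=q_j(\bar\eta(t))\int_0^{\tau(t)}e^{-uQ_j(\bar\eta(t))}\dd u .
\]
Let $W$ and $\tilde W$ be obtained from $S$ and $|S|$ by subtracting their conditional
means. Both are centred and have orthogonal coordinates. Since $|q_j|\le\kappa$ and
$0\le Q_j\le2\kappa$,
\begin{equation}\label{eq:step}
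|S-W-\tau q(\bar\eta)|\le\kappa^2\delta^2\one,\qquad
|S|\le\kappa\delta\one+\tilde W,\qquad
\|W\|_w,\ \|\tilde W\|_w\le\sqrt{\kappa\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take $\zeta=\eta^\delta$ in Lemma \ref{lem:couple}. Here
$\epsilon\le A|S|\le L\kappa\delta\one+A\tilde W$, so we may use $a=L\kappa\delta$.
This gives $0\le N(t)\le\mu\one+U$, where
\[
\mu=\kappa\delta(1+TL\Lambda),\qquad
U=\tilde W(t)+\int_0^te^{(t-s)A}A\tilde W(s)\dd s+V(t).
\]
We have $\E U=0$ and $\|U\|_w\lesssim\Lambda\sqrt\delta$. Hence
$\E\|N(t)\|_1\le n\mu$ and
\[
\E[N(t)\cdot HN(t)]\le\mu^2\,\one\cdot H\one+\sum_j\E[U_j(HU)_j].
\]
By the Cauchy--Schwarz inequality, the last sum is at most
$\|U\|_w^2\sum_j\|H_{j\cdot}\|_2\le\|U\|_w^2\,n^{1/2}\|H\|_F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $K=2\kappa+L$, which bounds $\sum_i\|\partial_jq_i\|_\infty$ for each $j$. Put
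also $H=2A+\Gamma\one\one^\top$, so that $\one\cdot H\one\lesssim n$ and
$\|H\|_F\lesssim1$. The error we aim for is
\[
\beta=\sqrt{n\delta}+n\delta^2 .
\]
Considering $\delta\le1$ and $\delta>1$ separately shows that $\delta n^{1/2}\le\beta$.

Fix $\phi\in[-1,1]^n$ and let $g(x)=B(x)^\top\phi$. Differentiation gives
\[
\partial_kg_j=\sum_i\phi_i\bigl[(1-x_i)\partial_k\partial_jq_i^+
-x_i\partial_k\partial_jq_i^-\bigr]-\phi_k\partial_jQ_k,\qquad
\partial_k(\phi\cdot q)=g_k-\phi_kQ_k .
\]
It follows that
\[
|g_j|\le L,\qquad|\partial_kg_j|\le H_{kj},\qquad
\sum_k\|\partial_k^2g_j\|_\infty\le\theta+4\Gamma,\qquad
|\partial_k^2(\phi\cdot q)|\le2H_{kk}.
\]
Together with \eqref{eq:qstar} and $\sum_kH_{kk}\le n^{1/2}\|H\|_F$, these imply,
uniformly in $\phi$,
\begin{equation}\label{eq:stars}
\sum_j\bigl(\|g_j\|_*^2+\|Q_j\|_*^2\bigr)\lesssim1,\qquad
\|\phi\cdot q\|_*\lesssim n^{1/2}.
\end{equation}

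\subsubsection{Linearising the drift}

\begin{lemma}\label{lem:drift}
At each time $t\le T$, the remainder
\[
R=\phi\cdot\bigl[b(\eta,\eta)-b(\eta^\delta,\bar\eta)-Dq(\rho)\Delta
-\tau B(\rho)q(\rho)\bigr]
\]
satisfies $\E|R|\lesssim\Lambda^2\beta$.
\end{lemma}

\begin{proof}
Let $Y=\eta-\bar\eta=\Delta+S$. Since
$b_i(\eta,\bar\eta)-b_i(\eta^\delta,\bar\eta)=-Q_i(\bar\eta)\Delta_i$, we have
$R=R_1+R_2+R_3$, where
\begin{align*}
R_1&=\phi\cdot\bigl[b(\eta,\eta)-b(\eta,\bar\eta)-B(\eta)Y\bigr]
+\sum_i\phi_i\bigl(Q_i(\eta)-Q_i(\bar\eta)\bigr)\Delta_i,\\
R_2&=\bigl(g(\eta)-g(\rho)\bigr)\cdot Y
+\sum_i\phi_i\bigl(Q_i(\rho)-Q_i(\eta)\bigr)\Delta_i,\\
R_3&=g(\rho)\cdot\bigl(S-\tau q(\rho)\bigr).
\end{align*}

Taylor's theorem in the second argument of $b$ gives
\[
|R_1|\le\tfrac12\Gamma\|Y\|_1^2+2|\Delta|\cdot A|Y|\le N\cdot HN .
\]
So $\E|R_1|\lesssim\Lambda^2\beta$ by Theorem \ref{thm:strong}.

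The entries of $Y$ and $\Delta$ lie in $\{-1,0,1\}$, so $\|Y\|_2^2$ and
$\|\Delta\|_2^2$ are at most $\|N\|_1$. By Lemma \ref{lem:conc} and \eqref{eq:stars},
\[
\E\|g(\eta)-g(\rho)\|_2^2+\E\|Q(\eta)-Q(\rho)\|_2^2\lesssim\Lambda^2 .
\]
The Cauchy--Schwarz inequality and Theorem \ref{thm:strong} now give
$\E|R_2|\lesssim\Lambda^{3/2}\sqrt{n\delta}$.

Finally, $\psi=g(\rho(t))$ is deterministic with $\|\psi\|_\infty\le L$, and
\[
R_3=\psi\cdot W+\psi\cdot\bigl(S-W-\tau q(\bar\eta)\bigr)
+\tau\psi\cdot\bigl(q(\bar\eta)-q(\eta)\bigr)
+\tau\psi\cdot\bigl(q(\eta)-q(\rho)\bigr).
\]
By \eqref{eq:step}, the first two terms have $L^1$ norms at most
$L\sqrt{\kappa n\delta}$ and $L\kappa^2n\delta^2$. The third has norm at most
$\delta LK\,\E\|Y\|_1\lesssim\Lambda n\delta^2$. The fourth has norm
$\lesssim\Lambda\delta n^{1/2}$, by Lemma \ref{lem:conc} and by \eqref{eq:stars}
applied to $\psi$ after rescaling.
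\end{proof}

\subsubsection{The martingale and discretisation terms}

Let $v(t)=g(\rho(t))\cdot q(\rho(t))$, and let $M$ be the martingale part of
$\phi\cdot\Delta$. Equation \eqref{eq:E} and the definition of $R$ give
\begin{equation}\label{eq:X}
\phi\cdot X(t)=\int_0^t\bigl(Dq(\rho)^\top\phi\bigr)\cdot X\dd s
+\int_0^tR\dd s+M(t)+\int_0^t\Bigl(\tau-\frac\delta2\Bigr)v\dd s .
\end{equation}

Each jump of $\Delta$ changes one coordinate by $\pm1$, either creating a disagreement
or removing an earlier one. Hence $[M]_T\le2\|J(T)\|_1$. By Doob's inequality and
Theorem \ref{thm:strong},
\[
\E\sup_{t\le T}|M(t)|\le2(\E[M]_T)^{1/2}\lesssim\sqrt{\Lambda n\delta}.
\]

For the last term of \eqref{eq:X}, we have $|v|\le nL\kappa$ and
\[
|v'|=\Bigl|\sum_{j,k}(q_j\partial_kg_j+g_j\partial_kq_j)q_k\Bigr|
\le\kappa^2\,\one\cdot H\one+nLK\kappa\lesssim n .
\]
The primitive of $\tau-\delta/2$ is $\tau(\tau-\delta)/2$, which is at most
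$\delta^2/8$ in absolute value. Integration by parts shows that this term is
$\lesssim n\delta^2$ in absolute value, uniformly in $t\le T$.

Now define the finite, non-decreasing function
\[
u(t)=\sup_{\phi\in[-1,1]^n}\E\sup_{s\le t}|\phi\cdot X(s)| .
\]
The vector $Dq(\rho(s))^\top\phi$ is deterministic and lies in $[-K,K]^n$. Therefore
\eqref{eq:X}, Lemma \ref{lem:drift} and the two bounds above yield
\[
u(t)\le K\int_0^tu(s)\dd s+\cP\Lambda^2\beta,\qquad t\le T .
\]
Gronwall's inequality gives $u(T)\lesssim e^{T(2\kappa+3L)}\beta$. Dividing by
$n\delta$ proves \eqref{eq:fixed}.

\subsubsection{The supremum over $\Phi$}

Choose $r>0$ so that $\Omega_r=\{z:\operatorname{dist}(z,\Omega)<r\}$ lies in
$\Omega'$, and let $\nu$ be the volume of a ball of radius $r$ in $\mathbb C^d$. For
$z\in\Omega_r$, let $c_i(z)$ be the indicator of $|z-z_i|<r$. By the mean value
property, $\phi(z_i)=\nu^{-1}\int_{\Omega_r}\phi^*(z)c_i(z)\dd z$ for every
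$\phi\in\Phi$. Since $|\phi^*|\le1$,
\[
\sup_{\phi\in\Phi}\sup_{t\le T}|\phi\cdot X(t)|
\le\frac1\nu\int_{\Omega_r}\sup_{t\le T}|c(z)\cdot X(t)|\dd z .
\]
Each $c(z)$ is a deterministic vector in $[0,1]^n$. Taking expectations and using
\eqref{eq:fixed} proves \eqref{eq:uniform} with
$C=\operatorname{vol}(\Omega_r)/\nu$. \qed

\subsection{Proof of Corollary \ref{cor}}

As $q_i^\pm$ does not depend on $x_i$, the drift $q_i$ equals $q_i^+$ at $x_i=0$ and
$-q_i^-$ at $x_i=1$. Thus $\Gamma\le\tilde\Gamma_n$ and $\theta\le\theta_n$, and
$\kappa\le\|q\|_\Phi$ under either reading. For $n\delta\ge1$, we also have
$(n\delta)^{-1/2}\le2(n\delta)^{-1/3}\log(1+n\delta)$. In view of
\eqref{eq:uniform}, it remains to bound $L$.

If Assumption \ref{ass} holds for the rates, the row sums of $A$ are at most
$2\|Dq\|_\Phi$. With the proviso, $L\le2\|Dq\|_\Phi$, and \eqref{eq:MH} follows.

If it holds for the drift, put $a_j=\sup_x\|\partial_{x_j}q(x;\cdot)\|_\Phi$. Then
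$A_{ij}\le a_j$, and $0\le q_i^\pm\le Q_i=-\partial_iq_i\le a_i$. By the mean value
theorem, a $\mathcal C^2$ function $f:[0,1]\to[0,a]$ has
$\|f'\|_\infty\le a+\|f''\|_\infty$, so also $A_{ij}\le a_i+h_i$. These two bounds on
$A_{ij}$ control the row and column sums respectively, giving
$L\le\|Dq\|_\Phi+\tilde\Gamma_n$. If $T\tilde\Gamma_n\le1$, then \eqref{eq:MH} follows
from \eqref{eq:uniform}. Otherwise $Tn\tilde\Gamma_n\delta\ge1$, while the left side
of \eqref{eq:MH} is at most $1$. Adding $Tn\tilde\Gamma_n$ to $\cP$ covers this
case. \qed

\subsection{Proof of Proposition \ref{prop}}

Suppose that $\cP$ has degree $m$, and set $\ell=3m+1$. For an integer $r\ge2$, take
groups of sites $G_0,\dots,G_\ell$ with $|G_k|=r^k$, so that
$r^\ell\le n\le2r^\ell$. Let $q_i^+=1$ on $G_0$. For $i\in G_k$ with $k\ge1$, let
$q_i^+(x)$ be the average of $x$ over $G_{k-1}$. Put $q_i^-=1-q_i^+$, $\eta(0)=0$,
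$T=1$ and $\delta=n^{-1/2}$.

Assign $z_i=k/\ell$ to the sites of $G_k$. Lagrange interpolation in $z$ shows that
the rates satisfy Assumption \ref{ass} with norms bounded independently of $r$. The
drift is affine, so $\tilde\Gamma_n=\theta_n=0$, and $F^2=\ell r$. The right side of
\eqref{eq:MH} is therefore $\mathcal O(r^{m/2}n^{-1/6}\log n)$, which tends to $0$ as
$r\to\infty$.

On the other hand, $\rho$ and $\cE$ are constant on each group. Their values on $G_k$,
for $k\ge1$, satisfy
\[
\rho_{(k)}'=\rho_{(k-1)}-\rho_{(k)},\qquad
\cE_{(k)}'=\cE_{(k-1)}-\cE_{(k)}+\tfrac12\rho_{(k-1)}',
\]
with $\rho_{(0)}'=e^{-t}$ and $\cE_{(0)}=0$. Hence $\rho_{(k)}'=e^{-t}t^k/k!$ and
$\cE_{(k)}=\frac k2\rho_{(k)}'$. With probability $e^{-1}$, the site in $G_0$ does not
flip by time $1$, and then $\eta(1)=\eta^\delta(1)=0$. On this event, the weight
$\phi\equiv1$ gives
\[
\frac{|\phi\cdot X(1)|}{n\delta}=\frac1n\sum_i\cE_i(1)\ge\frac{\ell}{4e\,\ell!}.
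\]
So the left side of \eqref{eq:MH} stays away from $0$ as $r\to\infty$. \qed

\end{document}
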